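\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
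\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Logarithmic degeneration data over the integers]{Logarithmic Degeneration Data and Hodge Cohomology over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

In the mirror symmetry program of Gross and Siebert \cite{GS1,GS2,GS3}, a Calabi--Yau variety is studied through an integral affine manifold with singularities $B$. A polyhedral decomposition $\P$ of $B$ and gluing data $s$ determine a union of toric varieties $X_0=X_0(B,\P,s)$. It carries a log structure which is log smooth outside a subset $Z$ of codimension two, and the Calabi--Yau variety is a smoothing of $X_0$. Write $\Omega^p$ for the direct image of the sheaf of relative log $p$-forms under the inclusion $j$ of the complement of $Z$. The main theorem of \cite{GS2} states that, over an algebraically closed field $k$ of characteristic zero,
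\[
H^q(X_0,\Omega^p)\cong H^q(B,i_*\bw^p\check\Lambda\otimes k),
\]
and that log de Rham cohomology is the direct sum of these groups. Here $\check\Lambda$ is the local system of integral cotangent vectors and $i$ is the inclusion of the non-singular part of $B$. The theorem assumes that $(B,\P)$ is positive and simple and that certain monodromy polytopes are standard simplices. We call this hypothesis (H). A base change theorem transfers the result to smoothings, and the exchange of Hodge numbers under mirror symmetry follows.

Both sides of this formula are defined over $\ZZ$, and the groups on $B$ can have torsion. Our purpose is to prove the theorem with this torsion included, for $X_0$ and for its smoothings. Some of the usual tools are then unavailable. The formation of $\Omega^p$ need not commute with reduction modulo a small prime (\cite{FFR}, Example~7.5). The method of Deligne and Illusie \cite{DI} requires the characteristic to be large compared with the dimension. And in positive characteristic Hodge numbers can jump, even in smooth families.

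The theorem of \cite{GS2} has been extended in characteristic zero. Ruddat \cite{Ru1} allowed more general monodromy polytopes and found further contributions to the left-hand side, so (H) cannot simply be omitted. Felten, Filip and Ruddat proved degeneration of the Hodge spectral sequence and base change for log toroidal families (\cite{FFR}, Theorems~1.9 and~1.10), closing a gap in \cite{GS2}, Theorem~4.1 for one-parameter deformations. They use reduction modulo large primes as a tool. Felten and Zach \cite{FZ} treat log singularities beyond the toroidal case. Integral coefficients have been studied on the tropical side, for example in \cite{Ru2} and \cite{MR}. We do not know of an earlier comparison with Hodge or de Rham cohomology that sees torsion.

Call a prime \emph{tame} if it does not divide the order of any of the quotient singularities in the local models for the smoothing. A combinatorial definition is given below. If the smoothing is non-singular, every prime is tame.

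\begin{theorem}\label{main}
Let $(B,\P)$ satisfy \emph{(H)}, and let $\X\to\Spec R$ be either
\begin{enumerate}
\item[(a)] the space $X_0(B,\P,s)$ over an arbitrary noetherian ring $R$, or
\item[(b)] a divisorial deformation (Definition~\ref{divisorial}) of $X_0(B,\P,s)$ over an Artinian local ring $R$, whose residue field is perfect of tame characteristic $\ell>0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item There are canonical isomorphisms, compatible with products,
\[
H^q(\X,\Omega^p)\cong H^q\big(B,i_*(\bw^p\check\Lambda\otimes R)\big).
\]
\item The Hodge spectral sequence degenerates at $E_1$, and there are canonical isomorphisms, compatible with products,
\[
\HH^r(\X,\Omega^\bullet)\cong\bigoplus_{p+q=r}H^q\big(B,i_*(\bw^p\check\Lambda\otimes R)\big).
\]
\item If the holonomy of $B$ lies in $\ZZ^n\rtimes\SL_n(\ZZ)$, where $n=\dim B$, then for the sheaf $\Theta$ of relative log derivations
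\[
H^q(\X,j_*\bw^p\Theta)\cong H^q\big(B,i_*(\bw^p\Lambda\otimes R)\big).
\]
\end{enumerate}
\end{theorem}

In (b) the ring may have mixed characteristic, and no inequality between $\ell$ and $n$ is assumed. Passing to the generic fibre gives a statement about ordinary differential forms. An \emph{integral smoothing} is the restriction to $\ZZ(\!(t)\!)$ of a proper divisorial deformation over $\ZZ[\![t]\!]$, assumed to be smooth (Definition~\ref{integralsmoothing}).

\begin{theorem}\label{smoothings}
Suppose $(B,\P)$ satisfies \emph{(H)} and every prime is tame. Let $X$ be an integral smoothing.
\begin{enumerate}
\item There are isomorphisms of $\ZZ(\!(t)\!)$-modules
\[
H^q(X,\Omega^p_X)\cong H^q(B,i_*\bw^p\check\Lambda)\otimes\ZZ(\!(t)\!),\qquad
H^r_{\mathrm{dR}}(X)\cong\bigoplus_{p+q=r}H^q(X,\Omega^p_X).
\]
\item If the holonomy lies in $\ZZ^n\rtimes\SL_n(\ZZ)$ and $\check X$ is an integral smoothing for a discrete Legendre transform of $(B,\P)$, then
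\[
H^q(X,\Omega^p_X)\cong H^q(\check X,\Omega^{n-p}_{\check X}).
\]
\item For every prime $\ell>n+1$, the geometric generic fibre $\bar X$ satisfies
\[
H^r_{\text{\rm\'et}}(\bar X,\ZZ_\ell)\cong\bigoplus_{p+q=r}H^q(B,i_*\bw^p\check\Lambda)\otimes\ZZ_\ell.
\]
\end{enumerate}
\end{theorem}

So mirror symmetry of Hodge groups holds with torsion. The analogue of (1) for singular cohomology is false: Proposition~\ref{counterexample} gives a counterexample at the prime $2$. We do not know the best bound in (3), nor whether tameness is needed in Theorem~\ref{main},(b). Like the base change theorem of \cite{GS2}, these results concern a given deformation. We do not construct deformations here; see Remark~\ref{existence}.

We now outline the paper. In \S1 we prove case (a). We keep the barycentric resolution and the toric vanishing argument of \cite{GS2}, \S3. The resolution of the sheaves on the strata given there is replaced by a filtration, which exists over any ring. The same filtration shows that in positive characteristic $X_0$ is \emph{ordinary} in the sense of Bloch--Kato and Illusie--Raynaud \cite{BK,IR}: its sheaves of exact forms have no cohomology.

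In \S2 we prove case (b). We define subsheaves $\shB_r\subseteq\shZ_m\subseteq\Omega^\bullet$ on any deformation. Their quotients do not depend on the deformation, and by ordinarity these quotients compute Hodge cohomology. The sheaves are versions of the higher boundaries and cycles of de Rham--Witt theory \cite{Il1,IR}. The conclusion is modelled on the splitting of an ordinary crystal \cite{De}, and the use of an ordinary degenerate fibre goes back to \cite{Il2}. The argument itself is direct and needs neither crystalline cohomology nor the absence of torsion.

In \S3 we pass to generic fibres, prove Theorem~\ref{smoothings} and give the counterexample.

\section*{Notational summary}

We follow the notation of \cite{GS2}. Throughout, $B$ is a compact connected integral affine manifold with singularities of dimension $n$, with a toric polyhedral decomposition $\P$ whose cells do not self-intersect, and $(B,\P)$ is positive and simple. Rings are commutative and noetherian. We put
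\[
\shA^p_R=i_*(\bw^p\check\Lambda\otimes R).
\]
When a degree is omitted, we mean the direct sum over all degrees. Vertices of $\P$ are written $v$, edges $\omega$, maximal cells $\sigma$, and arbitrary cells $\tau,\eta,\xi$. The open star of the barycentre of $\tau$ in the barycentric subdivision is $W_\tau$.

Simplicity attaches to a cell $\tau$ simplices $\Delta_i\subseteq\Lambda_{\tau,\RR}$ and $\check\Delta_i\subseteq\Lambda_{\tau,\RR}^\perp$. In each of the two families the tangent spaces are independent. A vertex $v$ of $\tau$ selects a vertex $m_i(v)$ of each $\Delta_i$, and every choice of vertices arises in this way. Dually, a maximal cell containing $\tau$ selects a vertex of each $\check\Delta_i$. The hypothesis of \cite{GS2}, Theorem~3.21, which we always assume, is:
\begin{enumerate}
\item[(H)] For every $\tau$, the polytope $\Conv(\bigcup_i\check\Delta_i\times\{e_i\})$ is a standard simplex.
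\end{enumerate}
Equivalently, the edges issuing from one vertex of each $\check\Delta_i$ together form part of a basis of $\Lambda_\tau^\perp$. A prime $\ell$ is \emph{tame} if, for every $\tau$, the edges issuing from one vertex of each $\Delta_i$ are linearly independent in $\Lambda_\tau/\ell\Lambda_\tau$. By \cite{GS2}, Proposition~2.2, all primes are tame exactly when the local models have non-singular generic fibre. The discrete Legendre transform exchanges this condition with (H).

Let $e=(\tau,\eta)$ be a pair of cells with $\tau\subseteq\eta$, and put $W_e=W_\tau\cap W_\eta$. In the data for $\tau$, the vertices of $\check\Delta_i$ selected by maximal cells containing $\eta$ span a face $\check\Delta_i(e)$. Let $S(e)$ be the set of $i$ with $b_i:=\dim\check\Delta_i(e)>0$. For $i\in S(e)$, let $T_i\subseteq\Lambda_\tau$ and $\check T_i\subseteq\Lambda_\eta^\perp$ be the lattices generated by the edges of $\Delta_i$ and of $\check\Delta_i(e)$. The description of the monodromy in the proof of \cite{GS2}, Lemma~3.20 gives, for $v\in\tau$,
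\begin{equation}\label{invariants}
\Gamma(W_e,\shA_R)=\big\{\alpha\in\bw\check\Lambda_v\otimes R\ \big|\ \nu\wedge\iota(m)\alpha=0
\text{ for } i\in S(e),\ m\in T_i,\ \nu\in\check T_i\big\}.
\end{equation}

Let $s$ be lifted gluing data, given by a \v Cech cocycle with values in $i_*\Lambda\otimes R^\times$. The gluing maps and log charts which define $X_0=X_0(B,\P,s)$ in \cite{GS1} are integral expressions in the values of $s$, so they define $X_0$ over $R$; compare \cite{GS2}, \S5.2. We use the following features of the construction.

The space $X_0$ is a union of complete toric schemes $X_\eta$ with character lattices $\Lambda_\eta^\perp$. It is covered by the toric boundaries $V(\sigma)=\Spec R[P_\sigma]/(z^\rho)$. In each fibre over $\Spec R$, the set $Z$ has codimension two and contains no toric stratum. Off $Z$, the space is log smooth. For $i\in S(e)$ there is a Cartier divisor $Z_i\subseteq X_\eta$ with equation
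\[
f_i=\sum_\nu c_\nu z^\nu,\qquad c_\nu\in R^\times,
\]
where $\nu$ runs over the vertices of $\check\Delta_i(e)$. On a toric chart we translate the exponents so that $f_i$ is regular and $0$ is an exponent.

Finally, we use the chart computations of \cite{GS2}, Lemmas~3.12 and~3.13. The restriction of $\Omega$ to $X_v\setminus Z$ agrees with $\Omega_v:=\bw\check\Lambda_v\otimes\O_{X_v}$. Let $v,v'\in\tau$ and $\sigma\supseteq\eta$, and identify $\check\Lambda_v$ with $\check\Lambda_{v'}$ through $\sigma$. On $(X_\eta\cap V(\sigma))\setminus Z$ the two trivializations are related by
\begin{equation}\label{transition}
\Gamma_{v'v}=\prod_{i\in S(e)}\Big(1+\dlog f_i\wedge\iota\big(m_i(v')-m_i(v)\big)\Big).
\end{equation}

\section{Cohomology of log Calabi--Yau spaces over a ring}

In this section $X_0=X_0(B,\P,s)$ is defined over an arbitrary ring $R$, and no tameness is assumed.

\subsection{Local calculations}

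Fix $e=(\tau,\eta)$. Let $E=\bw\Lambda_\eta^\perp\otimes\O_{X_\eta}$ be the de Rham complex of $X_\eta$ with log poles along the toric boundary. For $L\subseteq S(e)$ put
\[
Z_L=\bigcap_{i\in L}Z_i,\qquad E_L=E/(f_i,df_i\,|\,i\in L).
\]

\begin{lemma}\label{coordinates}
Let $x\in X_\eta$ and $I=\{i\in S(e)\,|\,x\in Z_i\}$. There are an affine toric scheme $U$ over $R$ and an open embedding of a neighbourhood of $x$ into $\AA^I\times U$ with the following properties. The coordinate $u_i$ on $\AA^I$ is an equation for $Z_i$. The toric strata of $X_\eta$ are cut out by those of $U$. The complex $E$ is the restriction of $\Omega_{\AA^I}\otimes E_U$, where $E_U$ is the log de Rham complex of $U$.
\end{lemma}

\begin{proof}
Work on the smallest affine toric chart containing $x$. A monomial on this chart which does not vanish at $x$ is invertible. If $i\in I$, then $f_i$ vanishes at $x$ and its constant term is a unit. So it contains a second invertible monomial $z^{\nu_i}$. By (H) we can write $\Lambda_\eta^\perp=\bigoplus_{i\in I}\ZZ\nu_i\oplus N'$, where $N'$ contains all remaining exponents of the $f_i$, $i\in I$. The chart is then a product $\mathbb G_m^I\times U$, and $f_i=c_{\nu_i}z^{\nu_i}+g_i$ with $g_i\in\O(U)$. The functions $u_i=f_i$ and the projection to $U$ give an open embedding. We remove the $Z_i$ with $i\notin I$.
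\end{proof}

A \emph{monomial form} is a product $\mu=\prod_{i\in I}u_i^{a_i}\cdot\bigwedge_{i\in J}du_i$. Let $L(\mu)$ be the set of $i\in I$ such that neither $u_i$ nor $du_i$ occurs in $\mu$. Identifying modules with their sheaves, we have near $x$
\begin{equation}\label{ELlocal}
E_L=\bigoplus_{\mu:\,L(\mu)\supseteq L}\mu\otimes E_U.
\end{equation}

Let $\Omega_e$ be the sheaf on $X_\eta$ of tuples $(\alpha_v)_{v\in\tau}$, where the $\alpha_v\in\Omega_v|_{X_\eta}$ agree off $Z$. It is a sheaf of differential graded algebras. For $\tau'\subseteq\tau\subseteq\eta\subseteq\eta'$ there is a restriction map $\Omega_{(\tau,\eta)}\to\Omega_{(\tau',\eta')}$.

Fix $v\in\tau$ and a splitting $\check\Lambda_v=\Lambda_\eta^*\oplus\Lambda_\eta^\perp$. A tuple is determined by $\alpha_v$, so $\Omega_e$ is a subcomplex of
\[
\Omega_v|_{X_\eta}=F\otimes_RE,\qquad F:=\bw\Lambda_\eta^*\otimes R.
\]
Contraction with $m\in T_i$ acts only on the factor $F$. Let $F_L\subseteq F$ be the common kernel of the $\iota(m)$ with $m\in T_i$, $i\in L$. It need not be flat over $R$. The first statement below is the analogue of \cite{GS2}, Proposition~3.17.

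\begin{lemma}\label{Omegae}
A section $\alpha$ of $\Omega_v|_{X_\eta}$ lies in $\Omega_e$ if and only if $\iota(m)\alpha\in(f_i,df_i)$ for all $i\in S(e)$ and $m\in T_i$. Thus in the coordinates of Lemma~\ref{coordinates},
\begin{equation}\label{Omegaelocal}
\Omega_e=\bigoplus_\mu F_{L(\mu)}\otimes\mu\otimes E_U.
\end{equation}
\end{lemma}

\begin{proof}
We must decide when all $\Gamma_{v'v}\alpha$ are regular. By Lemma~\ref{coordinates}, a form $\dlog f_i\wedge\beta$ with $\beta$ regular is regular exactly when $\beta\in(f_i,df_i)$. Choosing $v'$ with $m_h(v')=m_h(v)$ for all $h\ne i$ in \eqref{transition} shows that the condition is necessary.

Conversely, assume the condition and expand \eqref{transition}. The term indexed by $L\subseteq S(e)$ is
\[
\pm\Big(\prod_{i\in L}f_i\Big)^{-1}\bigwedge_{i\in L}df_i\wedge\Big(\prod_{i\in L}\iota\big(m_i(v')-m_i(v)\big)\Big)\alpha.
\]
The contractions preserve the ideals $(f_i,df_i)$, so the numerator is divisible by each $f_i$, $i\in L$. Locally the $f_i$ are units or unit multiples of distinct coordinates. Hence the numerator is divisible by their product.

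Modulo $(u_i,du_i)$, the monomial forms which survive are those with $i\in L(\mu)$. This gives \eqref{Omegaelocal}.
\end{proof}

\subsection{Global calculations}

As in \cite{GS2}, \S3.2, we form the barycentric complex
\[
\C^a(\Omega^p)=\bigoplus_{\tau_0\subsetneq\cdots\subsetneq\tau_a}\Omega^p_{(\tau_0,\tau_a)}
\]
of sheaves on $X_0$. Its differential is the alternating sum of the restriction maps.

\begin{proposition}\label{resolution}
The complex $\C^\bullet(\Omega^p)$ is a resolution of $\Omega^p$.
\end{proposition}

\begin{proof}
The restriction of a section of $\Omega^p$ to $X_v\setminus Z$ extends to a section of $\Omega^p_v$, because $X_v$ is flat over $R$ with normal fibres and $Z$ has codimension two. This defines the augmentation. Conversely, a $0$-cocycle is a family of forms on the strata which agree under restriction. Such families of functions glue on a toric boundary, and $\Omega^p$ is locally free off $Z$. So the forms glue off $Z$, and $\Omega^p$ is the cohomology sheaf in degree zero.

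Filter each $\Omega_{(\tau,\eta)}$ by the subsheaves of sections vanishing on all strata of relative dimension less than $d$, for $d\ge0$. Let $\Omega^\circ_{(\tau,\xi)}\subseteq\Omega_{(\tau,\xi)}$ consist of the sections vanishing on the toric boundary of $X_\xi$. We claim that the associated graded sheaf of $\Omega_{(\tau,\eta)}$ is $\bigoplus_{\xi\supseteq\eta}\Omega^\circ_{(\tau,\xi)}$.

To see this, take the coordinates of Lemma~\ref{coordinates} for the pair $(\tau,\tau)$. The equations $f_i$ on $X_\eta$ are the restrictions of those on $X_\tau$. By Lemma~\ref{Omegae}, $\Omega_{(\tau,\eta)}=M\otimes_R\O(U_\eta)$, where $U_\eta\subseteq U$ is the stratum corresponding to $\eta$ and the $R[u]$-module $M$ does not depend on $\eta$. Now $\O(U_\eta)$ is the direct sum, over $\xi\supseteq\eta$, of the spans of the monomials interior to the face belonging to $\xi$. The claim follows.

The associated graded complex of $\C^\bullet(\Omega)$ is therefore the direct sum over $\xi$ of the complexes
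\[
a\longmapsto\bigoplus_{\tau_0\subsetneq\cdots\subsetneq\tau_a\subseteq\xi}\Omega^\circ_{(\tau_0,\xi)}.
\]
Each computes the higher limits of an inverse system on the set of faces of $\xi$. This set has a largest element, so the complex is exact in positive degrees.
\end{proof}

\subsection{The Hodge decomposition}

Fix $e=(\tau,\eta)$ again. Put $G=\bw\Lambda_\eta^\perp$ and $G_L=G/(\det\check T_i\,|\,i\in L)$.

\begin{lemma}\label{vanishing}
For every $R$-module $M$, the map $\dlog:G\to E$ induces an isomorphism $G_L\otimes M\cong H^0(X_\eta,E_L\otimes_RM)$, and $H^q(X_\eta,E_L\otimes_RM)=0$ for $q>0$.
\end{lemma}

\begin{proof}
We have $R\Gamma(X_\eta,\O\otimes_RM)=M$. Suppose $0\le a_i\le b_i$, with some $a_i>0$. Then
\begin{equation}\label{toricvanishing}
R\Gamma\big(X_\eta,\O(-{\textstyle\sum}a_iZ_i)\otimes_RM\big)=0.
\end{equation}
Indeed, by (H) the polytope $\sum a_i\check\Delta_i(e)$ is a product of dilated standard simplices, and it has no lattice point in its relative interior. As in the proof of \cite{GS2}, Lemma~3.19, each graded piece of the toric \v Cech complex then computes the cohomology of a vector space relative to a contractible subset. This vanishes for any coefficients.

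By Lemma~\ref{coordinates} the $f_i$, $i\in L$, form a regular sequence. Their Koszul complex shows that $\O_{Z_L}\otimes_RM$ has cohomology $M$, in degree zero. It also shows that the twist by $-\sum_{i\in L}a_iZ_i$ has no cohomology if $0\le a_i<b_i$ and some $a_i>0$.

For $i\in L$, the map $df_i:\O_{Z_L}(-Z_i)\to\check T_i\otimes\O_{Z_L}$ is the inclusion of a subbundle. Let $Q_i$ be the quotient, which has rank $b_i-1$. Choose a complement $N'$ to $\bigoplus_{i\in L}\check T_i$ in $\Lambda_\eta^\perp$. Then $E_L=\bw N'\otimes\bigotimes_{i\in L}\bw Q_i$. For $r<b_i$, the bundle $\bw^rQ_i$ has a left resolution with terms $\bw^{r-a}\check T_i\otimes\O_{Z_L}(-aZ_i)$, $0\le a\le r$. All these sheaves are flat over $R$, so we may tensor the resolutions together and with $M$. Only the untwisted term $G_L\otimes\O_{Z_L}\otimes_RM$ has cohomology.
\end{proof}

\begin{proposition}\label{strata}
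The map $\dlog$ induces an isomorphism $\Gamma(W_e,\shA^p_R)\cong H^0(X_\eta,\Omega^p_e)$, independent of $v$. Moreover $H^q(X_\eta,\Omega^p_e)=0$ for $q>0$.
\end{proposition}

\begin{proof}
Let $E_L^\circ$ be the kernel of $E_L\to\bigoplus_{i\notin L}E_{L\cup\{i\}}$. In \eqref{ELlocal} it is the sum of the terms with $L(\mu)=L$. The complex
\begin{equation}\label{cube}
0\to E_L^\circ\to E_L\to\bigoplus_{\substack{L'\supseteq L\\ |L'\setminus L|=1}}E_{L'}\to
\bigoplus_{\substack{L'\supseteq L\\ |L'\setminus L|=2}}E_{L'}\to\cdots
\end{equation}
is split exact over $R$ on each monomial form. So it is exact, and stays exact after tensoring with any $R$-module. Filter $\Omega_e$ by the subsheaves of forms which vanish in $F\otimes E_L$ whenever $|L|>d$. By \eqref{Omegaelocal} the associated graded sheaf is $\bigoplus_LF_L\otimes_RE_L^\circ$.

The lattices have the same structure. By (H) we can choose a basis of $\Lambda_\eta^\perp$ containing bases of the $\check T_i$. For a wedge product $\mu$ of basis vectors, let $L(\mu)$ be the set of $i$ such that $\det\check T_i$ does not divide $\mu$. Then $G_L$ has the $\mu$ with $L(\mu)\supseteq L$ as a basis. An element of $F\otimes G$ is killed by multiplication with $\check T_i$ exactly when it is divisible by $\det\check T_i$. So \eqref{invariants} becomes
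\begin{equation}\label{invariantslocal}
\Gamma(W_e,\shA_R)=\bigoplus_\mu F_{L(\mu)}\otimes\mu.
\end{equation}
Thus \eqref{cube} is also exact with $G$ in place of $E$, and $\Gamma(W_e,\shA_R)$ is filtered with associated graded module $\bigoplus_LF_L\otimes G_L^\circ$.

The maps $G_L\to E_L$ show that $\dlog$ sends $\Gamma(W_e,\shA_R)$ to $\Omega_e$ and respects the filtrations. Apply Lemma~\ref{vanishing} with $M=F_L$ to the terms of \eqref{cube}. We find that $F_L\otimes G_L^\circ\to R\Gamma(X_\eta,F_L\otimes_RE_L^\circ)$ is a quasi-isomorphism. Hence so is $\Gamma(W_e,\shA_R)\to R\Gamma(X_\eta,\Omega_e)$.

Finally, $\dlog f_i$ is a combination of elements of $\check T_i$. So \eqref{transition} fixes the forms \eqref{invariants}, and the map is independent of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case \emph{(a)}]
By Propositions~\ref{resolution} and~\ref{strata}, the groups $H^q(X_0,\Omega^p)$ are the cohomology of the complex
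\[
\Gamma(X_0,\C^a(\Omega^p))=\bigoplus_{\tau_0\subsetneq\cdots\subsetneq\tau_a}\Gamma(W_{(\tau_0,\tau_a)},\shA^p_R).
\]
The monodromy in $W_{\tau_0}\cap\cdots\cap W_{\tau_a}$ depends only on $\tau_0$ and $\tau_a$. So this is the \v Cech complex of $\shA^p_R$ for the cover $\{W_\tau\}$, as in \cite{GS2}, Theorem~3.21. The sheaf $\shA^p_R$ is constant on the open simplices of the barycentric subdivision, hence acyclic on their open stars. This proves the isomorphism in (1).

The forms in Proposition~\ref{strata} are closed. So the de Rham differential vanishes on $\Gamma(X_0,\C^\bullet(\Omega^\bullet))$, which proves (2). With the Alexander--Whitney product on the barycentric complexes, all maps used are maps of differential graded algebras. This gives compatibility with products.

In the situation of (3), an orientation gives a section of $\shA^n_R$. The corresponding section of $\Omega^n$ generates each $\Omega^n_v$, and so generates $\Omega^n$ off $Z$. Hence $j_*\bw^p\Theta\cong\Omega^{n-p}$. Also $\bw^p\Lambda\cong\bw^{n-p}\check\Lambda$, so (3) follows from (1).
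\end{proof}

\begin{remark}\label{coefficients}
Suppose every prime which is not tame is invertible in $R$. Then $F_L=\bw(\sum_{i\in L}T_i)^\perp\otimes R$, and \eqref{invariantslocal} shows that $\shA^p_R=(i_*\bw^p\check\Lambda)\otimes R$.
\end{remark}

\subsection{Ordinarity}

We write $\Omega^p_\cl$ for the sheaf of closed forms.

\begin{proposition}\label{ordinary}
Let $R=k$ be a perfect field of characteristic $\ell>0$. The Cartier operator $C$ of the smooth locus extends to $X_0$, and the sequences
\begin{equation}\label{cartier}
0\to d\Omega^{p-1}\to\Omega^p_\cl\xrightarrow{\ C\ }\Omega^p\to0,\qquad
0\to\Omega^p_\cl\to\Omega^p\xrightarrow{\ d\ }d\Omega^p\to0
\end{equation}
are exact. Moreover $H^q(X_0,d\Omega^p)=0$ for all $p$ and $q$.
\end{proposition}

\begin{proof}
We first treat $\Omega_e$. The Cartier operator of $E$ kills exact forms and sends $c\,z^{\ell\nu}\dlog\alpha$ to $c^{1/\ell}z^\nu\dlog\alpha$. The sequences \eqref{cartier} for $E$ are exact (\cite{Ka}, Theorem~4.12). Extend $C$ to $F\otimes E$ by letting it fix $\bw\Lambda_\eta^*$.

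In the coordinates of Lemma~\ref{coordinates}, give $u_i$ and $du_i$ degree one in the $i$-th variable. Then $d$ preserves the multidegree and $C$ divides it by $\ell$. The set $L(\mu)$ is the set of zero entries of the multidegree of $\mu$, and the $F_L$ are defined over $\FF_\ell$. So \eqref{Omegaelocal} shows that the sequences \eqref{cartier} are exact for $\Omega_e$. It is enough to check this on sections over $\AA^I\times U$, since the maps are linear over $\ell$-th powers.

The operator $C$ commutes with restriction to strata, with $\iota(m)$ for $m\in\Lambda_\eta$, and with multiplication by $\dlog f_i$. By \eqref{transition} it is independent of $v$ and compatible with the restriction maps between the $\Omega_e$.

Next, $R\Gamma(X_\eta,d\Omega^p_e)=0$, by induction on $p$. Indeed, if this holds for $p-1$, the first sequence and Proposition~\ref{strata} show that $\Omega^p_{e,\cl}$ has no higher cohomology. All global sections of $\Omega^p_e$ are closed, so the second sequence gives the statement for $p$.

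Now form the barycentric complexes of the sheaves $\Omega^p_{e,\cl}$ and $d\Omega^p_e$. By Proposition~\ref{resolution}, the two sequences and induction on $p$, these complexes are exact in positive degrees. Taking cohomology sheaves in degree zero gives the exact s'equences \eqref{cartier} on $X_0$. In particular $d\Omega^p$ has a finite resolution by sheaves without cohomology.
\end{proof}

\section{Basechange in mixed characteristic}

In this section $A$ is an Artinian local ring with maximal ideal $\fm$ and perfect residue field $k$ of tame characteristic $\ell>0$. We fix $t\in\fm$ and give $\Spec A$ the log structure with chart $1\mapsto t$. The space $X_0$ is defined over $k$, and sheaves are taken in the \'etale topology.

\subsection{Local structure}

Let $Z'$ be the intersection of $Z$ with the union of the toric strata of codimension two. It has codimension at least three in $X_0$. Write $\kappa:X^\circ=X_0\setminus Z'\to X_0$ for the inclusion.

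A point of $Z\setminus Z'$ lies in the open orbit of $X_\omega$ for an edge $\omega$, say of length $\lambda$. There the log structure is given by an equation $xy=f_\omega t^\lambda$, and $u=f_\omega$ is a coordinate by Lemma~\ref{coordinates}. So $X^\circ$ is covered by \'etale open subsets of the reductions modulo $\fm$ of the spectra of the following \emph{models}:
\begin{enumerate}
\item[(I)] $O=A\otimes_{\ZZ[t]}\ZZ[P_\sigma]$, where $t\mapsto z^\rho$;
\item[(II)] $O=A[x,y,u,z_3^{\pm1},\ldots,z_n^{\pm1}]/(xy-ut^\lambda)$.
\end{enumerate}
Their log structures are pulled back from the divisorial log structures defined by $t=0$ over $\ZZ[t]$.

\begin{definition}\label{divisorial}
A \emph{divisorial deformation} of $X_0$ over $A$ is a flat lifting $\X$ of $X_0$, together with a log smooth lifting of the log structure off $Z$, which at each point of $Z\setminus Z'$ is \'etale locally isomorphic, as a lifting, to the model (II).
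\end{definition}

\begin{remark}\label{existence}
No condition is imposed along $Z'$. In characteristic zero this definition is equivalent to \cite{GS2}, Definition~2.7, by Lemma~2.15 and Corollary~2.17 there. It is the local form verified for the smoothings of \cite{GS3} in the proof of \cite{GS2}, Corollary~2.18.
\end{remark}

Log smooth liftings are locally unique (\cite{Ka}, Proposition~3.14). So on $X^\circ$ a divisorial deformation is \'etale locally identified with a model, by a lifting of the given identification over $k$. We call these identifications \emph{charts}.

Each model is graded by a lattice $N\cong\ZZ^n$. In (I), $N=P_\sigma^{\mathrm{gp}}/\ZZ\rho$. In (II), the degrees of $x,y,u,z_a$ are $e_1,e_2,e_1+e_2,e_a$. Each non-zero graded piece of $O$ is freely generated over $A$ by one monomial $z^\nu$, and $(z^\nu)^a=z^{a\nu}$. We claim that
\begin{equation}\label{gradedforms}
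\Omega^p=\bigoplus_\nu z^\nu\,\bw^pN_\nu\otimes A,\qquad d(z^\nu\alpha)=z^\nu\,\nu\wedge\alpha,
\end{equation}
where $N_\nu$ is a direct summand of $N$ which contains $\nu$ and depends only on the ray of $\nu$. In (I), $N_\nu=N$. In (II), the forms off $Z$ are
\[
\big(O\oplus(x,u)\dlog x\oplus(y,u)\dlog y\oplus(u)\dlog x\wedge\dlog y\big)
\otimes\bw\langle\dlog z_3,\ldots,\dlog z_n\rangle,
\]
as one sees by inverting $x$, $y$ or $u$. Functions extend across $Z$, and the quotients of $O$ by these three ideals have no sections supported on $Z$. So the formula holds along $Z$ as well, and it has the shape \eqref{gradedforms}. Compare \cite{GS2}, Corollary~1.13.

Along $Z'$ we need only one fact about the closed fibre. It is here that tameness is used.

\begin{lemma}\label{CM}
The sheaves $\Omega^p$ on $X_0$ are maximal Cohen--Macaulay.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $x$ be a closed point of $Z$ in the open orbit of $X_\tau$. We use the local model of \cite{GS2}, Theorem~2.6. Let $K$ be the cone generated by $\tau\times\{e_0\}$ and by the $\Delta_i\times\{e_i\}$, $1\le i\le n-\dim\tau$, where $\Delta_i$ is replaced by a point unless $x\in Z_i$. Let $P$ be its dual monoid, $Y=\Spec k[P]$ and $\rho=e_0^*$. The theorem says that near $x$ the log space $X_0$ is \'etale locally $\{z^\rho=0\}\subseteq Y$, with the log structure induced by this divisor.

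The proof given there applies in characteristic $\ell$. It extends the $f_i$ vanishing at $x$ to functions on $X_0$, and absorbs the remaining units into the monomials, using \cite{GS1}, Theorem~3.22. These steps involve only gluing and extending functions and units along toric strata. The resulting map to the model is \'etale provided the $Z_i$ are smooth and transverse at $x$. This is the one step which depends on the characteristic, and Lemma~\ref{coordinates} supplies it.

Call a primitive ray generator $w$ of $K$ \emph{horizontal} if $\langle\rho,w\rangle=0$, and let $D_w\subseteq Y$ be its divisor. Near a point of $\{z^\rho=0\}$ outside $Z$, the variety $Y$ is the product of a log smooth model and an affine space. The horizontal divisors through the point are the coordinate hyperplanes. So off $Z$, the sheaf $\Omega^1$ consists of the sections of $(P^{\mathrm{gp}}/\ZZ\rho)\otimes\O$ whose contraction with each horizontal $w$ vanishes on $D_w$.

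By tameness the horizontal $w$ form part of a basis of $\rho^\perp\otimes k$. The dual basis exhibits $\Omega^p$, off $Z$, as a direct sum of sheaves $I_J/z^\rho I_J$. Here $J$ is a set of horizontal generators and $I_J$ is the ideal of $\bigcup_{w\in J}D_w$. It suffices to show that $I_J$ is maximal Cohen--Macaulay on $Y$. For then $I_J/z^\rho I_J$ is maximal Cohen--Macaulay, and hence is the direct image of its restriction to the complement of $Z$.

The horizontal generators span a simplicial face of $K$, so $J$ spans a face. Choose $p_0\in P$ vanishing on exactly this face and put $p_1=p_0-\sum_{i\ge0}e_i^*$. Then $p_1$ equals $-1$ on $J$ and is non-negative on the other ray generators. For $a\gg0$ we have $ap+p_1\in P$ if and only if $z^p\in I_J$. So $I_J$ is a direct summand of $k[P]$, regarded as a finite module over itself through $z^p\mapsto z^{ap}$. The ring $k[P]$ is Cohen--Macaulay \cite{Ho}, which proves the lemma.
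\end{proof}

\subsection{Higher cycles and boundaries}

Let $\X$ be a divisorial deformation. Fix $c\ge1$ with $\fm^c=0$. Since $\ell\in\fm$, we have $\ell^c=0$ in $A$, and the power $a^{\ell^c}$ of an element of any $A$-algebra depends only on $a$ modulo $\fm$.

Consider a model. Let $O[h]$ and $\Omega[h]$ be the sums of the graded pieces with $\nu\in\ell^hN$. Let $\Omega\langle h\rangle$ be the sum of those with $\nu\in\ell^hN\setminus\ell^{h+1}N$. Thus
\[
\Omega=\Omega\langle0\rangle\oplus\cdots\oplus\Omega\langle m-1\rangle\oplus\Omega[m].
\]
On $\Omega[h]$ define $d_h(z^\nu\alpha)=z^\nu(\nu/\ell^h)\wedge\alpha$, so that $d=\ell^hd_h$ there. Note that $O[h]$ is the same model with $t$ replaced by $t^{\ell^h}$, and $(\Omega[h],d_h)$ is its de Rham complex.

The complex $(\Omega\langle h\rangle,d_h)$ is split exact. Indeed, for each class of $\nu$ modulo $\ell^{h+1}$, choose a coordinate $a$ with $\nu_a/\ell^h$ prime to $\ell$. Then $(\nu_a/\ell^h)^{-1}\iota(e_a^*)$ is a contracting homotopy.

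Each of these projections and operators is linear over $O[m]$ for large $m$. The morphism $\Spec O\to\Spec O[m]$ is a universal homeomorphism, so it identifies the \'etale sites. Hence all of the above extends to the sheaves on a chart. There we define
\begin{equation}\label{ZB}
\begin{aligned}
\shZ_m&=\bigoplus_{h<m}\big(d_h\Omega\langle h\rangle+\ell^{m-h}\Omega\langle h\rangle\big)\oplus\Omega[m],\\
\shB_r&=\bigoplus_{h\ge0}\ell^{\max(0,h-r)}d_h\Omega\langle h\rangle,\qquad
\shB=\bigcup_r\shB_r=\bigoplus_{h\ge0}d_h\Omega\langle h\rangle.
\end{aligned}
\end{equation}
The $\shZ_m$ decrease with $m$, they consist of closed forms when $m\ge c$, and
\begin{equation}\label{sandwich}
\shZ_{m+c}\subseteq\shB+\Omega[m]\subseteq\shZ_m.
\end{equation}

\begin{lemma}\label{intrinsic}
A section of $\Omega/\shZ_m$ or $\Omega/\shB_r$ which vanishes at the generic points is zero. The subsheaves $\shZ_m$ and $\shB_r$ do not depend on the chart, and so are defined on $X^\circ$. Each $\shZ_m$ is a subalgebra of $\Omega$, and $\shB_r$ is an ideal in it if $m\ge r+c$.
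\end{lemma}

\begin{proof}
By split exactness, the two quotients are direct sums of direct summands of sheaves $\Omega/\ell^a\Omega$. By \eqref{gradedforms} the latter are iterated extensions of subsheaves of free $\O_{X_0}$-modules. As $X_0$ is reduced, the first statement follows. So the others can be checked on the stalk $O'$ of $\O_\X$ at a geometric generic point.

Choose a surjection $\tilde A=W(k)[y_1,\ldots,y_a]/(y_1,\ldots,y_a)^c\to A$. A chart makes $O'$ ind-\'etale over $A[N]$. It therefore provides a flat, $\ell$-adically complete lifting $\tilde O$ of $O'$ over $\tilde A$. By formal smoothness, any two such liftings are isomorphic by a map inducing the identity on $O'$.

Let $\tilde\Omega$ be the completed de Rham complex of $\tilde O$ over $\tilde A$. It has no $\ell$-torsion, and it has the same decompositions, operators and homotopies as $\Omega$. We claim that the stalks of $\shZ_m$ and $\shB_r$ are the images of
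\begin{equation}\label{lifted}
\{\beta\in\tilde\Omega\,|\,d\beta\in\ell^m\tilde\Omega\}
\qquad\text{and}\qquad
\{\beta\in\tilde\Omega\,|\,\ell^r\beta\in d\tilde\Omega\}.
\end{equation}
On $\tilde\Omega\langle h\rangle$ this follows from $d=\ell^hd_h$ and the split exactness of $d_h$. On $\tilde\Omega[m]$ the first condition is empty. On $\tilde\Omega[r+c]$ the second condition forces $\beta\in\ell^c\tilde\Omega$, and such $\beta$ map to zero. This proves the claim, and \eqref{lifted} does not refer to the chart.

The first set in \eqref{lifted} is a subalgebra. If $d\zeta=\ell^m\zeta'$ and $\ell^r\beta=d\gamma$, then
\[
\ell^r\big(\beta\wedge\zeta\pm\ell^{m-r}\gamma\wedge\zeta'\big)=d(\gamma\wedge\zeta).
\]
For $m-r\ge c$ this shows that the image of $\beta\wedge\zeta$ lies in $\shB_r$.
\end{proof}

The next lemma is the reason why Hodge cohomology does not vary.

\begin{lemma}\label{rigid}
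Let $\X$ and $\X'$ be divisorial deformations of $X_0$ over $A$, for possibly different parameters $t,t'\in\fm$. For $r\ge2c$ and $m\ge r+c$ there is a canonical isomorphism of sheaves of graded $A$-algebras on $X^\circ$,
\[
\shZ_m/\shB_r\cong\shZ'_m/\shB'_r.
\]
It is compatible with changing $m$ and $r$ and with passing to quotients of $A$.
\end{lemma}

\begin{proof}
Take charts for $\X$ and $\X'$ with the same reduction. For $h<2c$ the components of $\shZ_m$ and $\shB_r$ in $\Omega\langle h\rangle$ agree. So
\begin{equation}\label{highpart}
\shZ_m/\shB_r=(\shZ_m\cap\Omega[2c])/(\shB_r\cap\Omega[2c]).
\end{equation}
The $\ell^{2c}$-th powers of $t$ and $t'$ vanish. Hence matching monomials gives an isomorphism $\Omega[2c]\cong\Omega'[2c]$, which respects the decompositions and the $d_h$. This gives an isomorphism of the quotients on the chart.

Near a generic point each model is $A[N]$. The monomial $z^\nu$ becomes $t^{a(\nu)}z^\nu$ or $t'^{\,a(\nu)}z^\nu$, where $a(\nu)\ge0$ and $a(\ell\nu)=\ell a(\nu)$. These agree for $\nu\in\ell^{2c}N$. So at a geometric generic point our isomorphism is induced by an isomorphism of the two local rings, which is the identity modulo $\fm$.

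By the first statement of Lemma~\ref{intrinsic}, it remains to prove the following. Let $g$ be an $A$-automorphism of such a local ring $O'$ which is the identity modulo $\fm$. Then $g$ acts trivially on the stalk of $\shZ_m/\shB_r$.

Let $z_1,\ldots,z_n$ be the coordinates of $A[N]$. Then $g(z_a)=(1+\epsilon_a)z_a$ with $\epsilon_a\in\fm O'$, so $g$ fixes $A[\ell^{2c}N]$. The subring $O'[2c]$ is ind-\'etale over this ring, so $g$ fixes it as well. The stalk of $\Omega[2c]$ is spanned by the forms $\beta=b\,\dlog z_{a_1}\wedge\cdots\wedge\dlog z_{a_p}$ with $b\in O'[2c]$. For these, $g\beta-\beta$ is a sum of terms
\[
\pm\dlog(1+\epsilon)\wedge\big(b\,\dlog w_2\wedge\cdots\wedge\dlog w_p\big),
\]
with $\epsilon\in\fm O'$ and units $w_a$. The second factor lies in $\shZ_{2c}$, because $b$ does and each $\dlog w_a$ has a closed lifting. The first factor is $\sum_{a=1}^c(-\epsilon)^{a-1}d\epsilon$. For a lifting $\tilde\epsilon$ and $a\le c$ we have
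\[
\ell^c\tilde\epsilon^{\,a-1}d\tilde\epsilon=d\big((\ell^c/a)\,\tilde\epsilon^{\,a}\big),\qquad \ell^c/a\in\ZZ_\ell.
\]
So the first factor lies in $\shB_c$, by \eqref{lifted}. By Lemma~\ref{intrinsic}, $g\beta-\beta\in\shB_c\subseteq\shB_r$. In view of \eqref{highpart}, this proves the lemma.
\end{proof}

\subsection{The cohomology of a deformation}

An inverse system is \emph{essentially zero} if each of its terms receives the zero map from some later term. Such systems form a Serre subcategory, preserved by additive functors. We use \emph{pro-exact} and \emph{pro-isomorphism} for the corresponding notions in the quotient category. A pro-isomorphism of systems of abelian groups induces an isomorphism of inverse limits.

\begin{lemma}\label{acyclic}
Let $\X$ be a divisorial deformation over $A$.
\begin{enumerate}
\item The sheaves $\Omega^p$ on $\X$ are coherent and flat over $A$, and their formation commutes with passing to quotients of $A$.
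\item We have $R^1\kappa_*\shB=0$, and $H^q(X_0,\kappa_*\shB)=0$ for all $q$.
\item The system $(R^1\kappa_*\shZ_m)_m$ is essentially zero, and the maps $H^q(X_0,\kappa_*\shZ_m)\to H^q(\X,\Omega)$ form a pro-isomorphism for each $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $A=k$. Call a sheaf $\shF$ on $X_0$ \emph{deep} if its local cohomology sheaves along $Z'$ vanish in degrees at most two. Equivalently, $\shF=\kappa_*\kappa^*\shF$ and $R^1\kappa_*\kappa^*\shF=0$. Deep sheaves are closed under extensions, kernels of surjections and increasing unions. By Lemma~\ref{CM} the $\Omega^p$ are deep. By \eqref{cartier} and descending induction on $p$, so are $\Omega^p_\cl$ and $d\Omega^{p-1}$.

On a chart, $\Omega_\cl=d_0\Omega\langle0\rangle\oplus\Omega[1]$. The operator $C$ kills the first summand. It maps $\Omega[h+1]$ bijectively onto $\Omega[h]$ and carries $d_{h+1}$ to $d_h$. So on $X^\circ$ the sheaf $\shZ_m$ is the domain of definition of $C^m$, and $\shB_r$ is the kernel of $C^{r+1}$. These descriptions extend the two sheaves to $X_0$, with $\shZ^p_0=\Omega^p$ and $\shB^p_0=d\Omega^{p-1}$. Proposition~\ref{ordinary} gives exact sequences
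\[
0\to d\Omega^{p-1}\to\shB^p_{r+1}\xrightarrow{\ C\ }\shB^p_r\to0,\qquad
0\to\shZ^p_{m+1}\to\shZ^p_m\xrightarrow{\ dC^m\ }d\Omega^p\to0.
\]
Hence the extended sheaves are deep. As the $d\Omega^p$ have no cohomology, (2) and (3) follow for $A=k$.

We proceed by induction on the length of $A$. Choose an ideal $\varepsilon A\cong k$ and put $A'=A/\varepsilon A$. On $X^\circ$ consider the complexes
\[
0\to\shF_k\xrightarrow{\ \varepsilon\ }\shF_A\to\shF_{A'}\to0.
\]
By \eqref{gradedforms} and the split exactness of the $d_h$, this complex is exact for $\shF=\Omega$ and $\shF=\shB$. On each chart it is also exact for $\shF=\shB+\Omega[m]$. By \eqref{sandwich}, it is pro-exact for $\shF=(\shZ_m)_m$.

For $\Omega$, $\shB$ and $\shZ_m$ we have $R^1\kappa_*\shF_k=0$. So these sequences stay exact, respectively pro-exact, after applying $\kappa_*$, and the statements about $R^1\kappa_*$ pass from $A'$ to $A$. The sequences for $\Omega$ give (1), by the local criterion of flatness. The long exact cohomology sequences and the five lemma give the rest of (2) and (3).
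\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case \emph{(b)}]
Put $A=R$. By Lemma~\ref{intrinsic} there are homomorphisms of bigraded $A$-algebras
\begin{equation}\label{zigzag}
H^*(\X,\Omega)\longleftarrow\varprojlim_mH^*(X_0,\kappa_*\shZ_m)\longrightarrow
\varinjlim_r\varprojlim_mH^*\big(X_0,\kappa_*(\shZ_m/\shB_r)\big).
\end{equation}
The left map is an isomorphism by Lemma~\ref{acyclic},(3). We show that the right map is one too.

By Lemma~\ref{acyclic},(3), the map $\Omega\to\kappa_*(\Omega/\shZ_m)$ has essentially zero cokernel, and its target has essentially zero cohomology. For fixed $r$, the sequence
\[
0\to\kappa_*(\shZ_m/\shB_r)\to\kappa_*(\Omega/\shB_r)\to\kappa_*(\Omega/\shZ_m)\to0
\]
is therefore pro-exact, and the inner limit in \eqref{zigzag} is $H^*(X_0,\kappa_*(\Omega/\shB_r))$. Both $\kappa_*$ and cohomology commute with direct limits. So the last term of \eqref{zigzag} is $H^*(X_0,\kappa_*(\Omega/\shB))$. By Lemma~\ref{acyclic},(2), the natural map from $H^*(\X,\Omega)$ to this group is an isomorphism. This proves the assertion.

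By Lemma~\ref{rigid}, the last term of \eqref{zigzag} is the same for all divisorial deformations over $A$ and all parameters $t$. Lift $s$ to $\tilde s$ by the Teichm\"uller map $k^\times\to A^\times$. Then $\X'=X_0(B,\P,\tilde s)$ is a divisorial deformation with $t'=0$, by Lemma~\ref{coordinates} over $A$. So case (a) gives isomorphisms of bigraded algebras
\[
H^*(\X,\Omega)\cong H^*(\X',\Omega)\cong H^*(B,\shA_A).
\]
This proves (1).

For $m\ge c$, the sheaf $\kappa_*\shZ_m$ is a differential graded subalgebra of $\Omega^\bullet$ with zero differential. The left map of \eqref{zigzag} thus yields maps
\[
H^q(\X,\Omega^p)\cong\varprojlim_mH^q(X_0,\kappa_*\shZ^p_m)\longrightarrow\HH^{p+q}(\X,\Omega^{\ge p}).
\]
They are compatible with products and split the projections to $H^q(\X,\Omega^p)$. Hence the Hodge spectral sequence degenerates and the Hodge filtration splits multiplicatively, which is (2).

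All these isomorphisms are compatible with passing to quotients of $A$. In the situation of (3), the section of $\Omega^n$ given by an orientation therefore reduces to the section used in case (a). So it generates $\Omega^n$ off $Z$, and (3) follows as before.
\end{proof}

\section{The cohomology of smoothings}

\subsection{Generic fibres}

\begin{proposition}\label{generic}
Let $A$ be a complete local ring with perfect residue field of tame characteristic $\ell>0$, and let $t\in\fm$. Let $\X$ be a proper flat $A$-scheme whose reductions modulo the powers of $\fm$ form a compatible system of divisorial deformations of $X_0$. Suppose that $X=\X\otimes_AA[1/t]$ is smooth over $A[1/t]$. Then
\[
H^q(X,\Omega^p_X)\cong H^q\big(B,(i_*\bw^p\check\Lambda)\otimes A[1/t]\big),\qquad
H^r_{\mathrm{dR}}(X)\cong\bigoplus_{p+q=r}H^q(X,\Omega^p_X).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{acyclic},(1) and Grothendieck's existence theorem, the sheaves $\Omega^p$ on the reductions come from coherent sheaves $\shF^p$ on $\X$, flat over $A$. The differentials algebraize as well, being linear maps out of sheaves of first order principal parts. Theorem~\ref{main}, Remark~\ref{coefficients} and the theorem on formal functions give the asserted formulas for $\shF^\bullet$, over $A$. There is a map of complexes $\phi:\Omega^\bullet_{\X/A}\to\shF^\bullet$ from K\"ahler forms. It remains to show that $\phi$ is an isomorphism on $X$. By flatness we may check this on each fibre $X'$ of $X$.

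Each of the finitely many models comes by base change from $\ZZ[t]$, where K\"ahler forms and the forms \eqref{gradedforms} agree after inverting $t$. So one power $t^a$ kills the cokernel of $\phi$ on every infinitesimal neighbourhood of $X^\circ$. Thus the support of $t^a\operatorname{coker}\phi$ meets $X_0$ only in $Z'$. By properness, all its fibres have dimension at most $n-3$. Hence $\phi|_{X'}$ is surjective outside codimension three.

The map $\phi$ is an isomorphism at the generic points of $X_0$, and every generic point of $X'$ specializes to one of them. So $\shF^p|_{X'}$ has rank $\binom np$ on each component. It is Cohen--Macaulay, by Lemma~\ref{CM} and the openness of this condition on the fibres of a flat family (\cite{EGA}, 12.1.1). As $X'$ is smooth, $\shF^p|_{X'}$ is locally free. A map of vector bundles of equal rank on $X'$ which is surjective outside codimension two is an isomorphism.
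\end{proof}

Take $A=k[\![t]\!]$, and suppose the holonomy lies in $\ZZ^n\rtimes\SL_n(\ZZ)$. For a discrete Legendre transform $\check B$ of $B$, \cite{GS1}, Proposition~1.50 gives
\begin{equation}\label{legendre}
i_*\bw^p\check\Lambda^B\cong i_*\bw^{n-p}\check\Lambda^{\check B}.
\end{equation}
So if both sides satisfy (H), the smooth generic fibres of mirror families satisfy $h^{p,q}(X)=h^{n-p,q}(\check X)$ in every characteristic. This extends \cite{GS2}, Corollary~3.24.

\begin{example}
The Hodge numbers do depend on the characteristic. Let $B$ be the Hantzsche--Wendt manifold, the orientable quotient of a cubical three-torus by a free action of $(\ZZ/2)^2$ with faithful diagonal linear part. Then $H_1(B,\ZZ)=(\ZZ/4)^2$ and $\check\Lambda\otimes\FF_2$ is constant. In characteristic two we get $h^{0,1}=2$ and $h^{1,0}=3$. Both numbers vanish in every other characteristic.
\end{example}

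\begin{definition}\label{integralsmoothing}
Let $\X$ be a proper flat scheme over $\ZZ[\![t]\!]$. Suppose that, for each prime $\ell$, its reductions modulo the powers of $(\ell,t)$ form a compatible system of divisorial deformations of a space $X_0(B,\P,s)$ over $\FF_\ell$. If $X=\X\otimes\ZZ(\!(t)\!)$ is smooth over $\ZZ(\!(t)\!)$, we call it an \emph{integral smoothing} for $(B,\P)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{smoothings}]
The completions of $\ZZ[\![t]\!]$ at its maximal ideals are the rings $\ZZ_\ell[\![t]\!]$. So the rings $\ZZ_\ell[\![t]\!][1/t]$ form a faithfully flat family over $\ZZ(\!(t)\!)$. By Proposition~\ref{generic}, the modules compared in (1) become isomorphic over each of them. Hence they have the same Fitting ideals. The ring $\ZZ(\!(t)\!)$ is factorial of dimension one, hence principal. So the modules are isomorphic, which proves (1).

The hypotheses on $(B,\P)$ are symmetric under the discrete Legendre transform. So (2) follows from (1) and \eqref{legendre}.

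For (3) we use the following theorem of Min \cite{Mi}, which extends work of Fontaine and Messing \cite{FM}. Let $Y$ be smooth and proper over $W=W(k')$, with $k'$ perfect of characteristic $\ell$, and let $\bar Y$ be its geometric generic fibre. If $r<\ell-1$, the $W$-modules $H^r_{\text{\rm\'et}}(\bar Y,\ZZ_\ell)\otimes W$ and $H^r_{\mathrm{crys}}(Y_{k'}/W)=H^r_{\mathrm{dR}}(Y)$ are isomorphic.

Let $k'$ be the perfect closure of $\FF_\ell(\!(t)\!)$. Let $Y$ be the base change of $X$ along the flat map $\ZZ(\!(t)\!)\to W$ which sends $t$ to its Teichm\"uller representative. As $\ell>n+1$, the theorem applies for $r\le n$. In both cohomology theories, Poincar\'e duality determines the rank in degree $r>n$ from degree $2n-r$, and the torsion from degree $2n+1-r$. So the isomorphism holds for all $r$, and (3) follows from (1).
\end{proof}

\subsection{Singular cohomology}

One might hope that Theorem~\ref{smoothings},(3) holds at all primes, so that $B$ computes the integral cohomology of the complex smoothing as a direct sum. This fails already when $B$ has no singularities. In that case the complex smoothing is given by Mumford's construction \cite{Mu}, and its fibres for small $t>0$ are homeomorphic to the torus bundle $X(B)=T_B/\Lambda$. The use of a rank three lattice with an action of $\ZZ/4$ in the following example is suggested by work of Langer and L\"uck \cite{LL}.

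\begin{proposition}\label{counterexample}
There is a compact polarized integral affine manifold $B$ of dimension nine, without singularities and with holonomy in $\ZZ^9\rtimes\SL_9(\ZZ)$, such that for some $r$
\[
H^r(X(B),\ZZ_2)\not\cong\bigoplus_{p+q=r}H^q(B,\bw^p\check\Lambda)\otimes\ZZ_2.
\]
\end{proposition}

\begin{proof}
Let $L$ be the lattice with dual $L^*=\ZZ[x]/(1+x+x^2+x^3)$. Let $\Pi=\ZZ^2$ act on $L^*$, with generators $g_1=-1$ and $g_2=x$. Put
\[
L'=\bw^2L^*,\qquad N=L\oplus L'\oplus\det L.
\]
Then $N$ has rank seven, and $\Pi$ acts on it through a finite subgroup of $\SL(N)$. For a large integer $a$, let $N\rtimes\Pi$ act on $\RR^2\times N_\RR$ by
\[
(\nu,\pi)\cdot(y,y')=(y+a\pi,\ \pi y'+a\nu).
\]
The action is free and cocompact. Let $B$ be the quotient. Choose a positive definite integral quadratic form on $\ZZ^2\oplus N$ invariant under $\Pi$. Its Delaunay decomposition descends to a polyhedral decomposition of $B$, and a multiple of its piecewise linear interpolation is a polarization.

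Suppose the two groups in the statement are isomorphic for all $r$. Consider the Leray spectral sequence of $X(B)\to B$ with coefficients in $\ZZ_2$. Comparing ranks shows that every differential has finite image. A non-zero differential with finite image strictly lowers the order of the torsion of the total page. The torsion of the abutment has order at most that of $E_\infty$. So all differentials vanish.

Write $T_L=L_\RR/L$, and similarly for $L'$. The identity of $L'$ is a $\Pi$-invariant class in
\[
\bw^2L^*\otimes(L')^*=H^2(T_L)\otimes H^1(T_{L'}).
\]
It lies in $E_2^{0,3}$, so it extends to $X(B)$. Restrict the extension to the subspace $(\RR^2\times T_L\times T_{L'})/\Pi$ and pull it back to the cover belonging to $\langle g_1\rangle$. As $g_1$ acts trivially on $L'$, this cover is homotopy equivalent to $Y\times T_{L'}$, where $Y$ is the mapping torus of $-1$ on $T_L$. The resulting class is invariant under $g_2$. Its K\"unneth component in $H^2(Y)\otimes H^1(T_{L'})$ gives a $g_2$-equivariant section of the restriction map
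\[
H^2(Y,\FF_2)\to H^2(T_L,\FF_2)=\bw^2M,\qquad M:=L^*/2L^*.
\]

Identify $M$ with the classes in $H^1(Y,\FF_2)$ vanishing on the zero section, and let $\theta$ be the class pulled back from the base circle. Each $y\in M$ is pulled back from a Klein bottle, and so satisfies $y^2=y\theta$. By the Wang sequence, the kernel of the restriction map is $M\theta\cong M$. Hence the cup product is an equivariant isomorphism $\Sym^2M\to H^2(Y,\FF_2)$. The section then gives $\Sym^2M\cong M\oplus\bw^2M$ as representations of $g=g_2$.

Both summands have dimension three and $g$ is unipotent. So they are killed by $(g-1)^3=1+g+g^2+g^3$. But if $y_a\in M$ is the class of $x^a$, then in $\Sym^2M$
\[
(1+g+g^2+g^3)(y_0y_1)=(y_0+y_2)(y_1+y_3)=(y_0+y_2)^2\ne0.
\]
This is a contradiction.
\end{proof}

\end{document}
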